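\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand\des{{\rm des}}
\newcommand\exc{{\rm exc}}
\newcommand\maj{{\rm maj}}
\newcommand\fix{{\rm fix}}
\newcommand\col{{\rm col}}
\newcommand\inv{{\rm inv}}
\newcommand\len{{\rm len}}
\newcommand\al{{\rm al}}
\newcommand\wt{{\rm wt}}
\newcommand\DEX{{\rm DEX}}
\newcommand\ps{{\bf ps}}
\newcommand\HH{{\mathbf H}}
\newcommand\sss{{\mathbf s}}
\newcommand\qb[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Colored Eulerian functions and vertex operators]{Colored Eulerian quasisymmetric functions and Hall--Littlewood vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
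\keywords{Colored permutations, Eulerian quasisymmetric functions, Affine permutations, Hall--Littlewood functions, Theta operators}

\begin{abstract}
Hyatt computed the generating function of the Eulerian quasisymmetric functions of the colored permutation groups. For two colors, Liao and Zhu recently graded these functions by affine length and conjectured that the graded pieces are Schur positive. We compute the graded generating function for any number of colors. Up to a rescaling, it is Hyatt's formula with each complete homogeneous symmetric function replaced by a Hall--Littlewood vertex operator. From it we obtain a positive Hall--Littlewood expansion, which shows that the graded pieces are Schur positive and Schur unimodal. We also prove the conjecture of Liao and Zhu, or equivalently the Schur positivity of the functions in the Theta conjecture when one Macdonald parameter is zero.
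\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A position $i$ of a permutation $\sigma\in S_n$ is a descent if $\sigma(i)>\sigma(i+1)$, and an excedance if $\sigma(i)>i$. Counting permutations by either kind of position gives the Eulerian polynomials. Write $\exc(\sigma)$ for the number of excedances, $\maj(\sigma)$ for the sum of the descents, and $\fix(\sigma)$ for the number of fixed points. Shareshian and Wachs \cite{sw} found the joint distribution of these three statistics by attaching a set $\DEX(\sigma)$ to $\sigma$ and proving that
\[
\sum_{n\ge0}\sum_{\sigma\in S_n}F_{\DEX(\sigma),n}\,t^{\exc(\sigma)}r^{\fix(\sigma)}z^n=\frac{(1-t)H(rz)}{H(tz)-tH(z)}.
\]
Here $F_{T,n}$ is a fundamental quasisymmetric function, and $H(z):=\sum_{n\geq 0} h_nz^n$ is the generating function of the complete homogeneous symmetric functions.

Hyatt \cite[Theorem 1.1]{hy} extended this to the group $C_N\wr S_n$ of colored permutations, whose statistics are recalled in Section 2. Let $r_m$ mark the fixed points of color $m$, let $s_m$ mark the letters of color $m>0$, and put $s:=s_1+\dots+s_{N-1}$. His generating function is
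\begin{equation}\label{hyatt}
\frac{(1-t)H(r_0z)}{(1+s)H(tz)-(t+s)H(z)}\prod_{m=1}^{N-1}\frac{H(r_ms_mz)}{H(s_mz)}.
\end{equation}
A preliminary step in \cite[Section 3]{hy} shows that the $r_m$ enter only through the factor $H(r_0z)\prod_m H(r_ms_mz)$. The theorem is therefore equivalent to its case $r_0=r$, $r_1=\dots=r_{N-1}=1$, in which \eqref{hyatt} becomes
\begin{equation}\label{hyatt2}
H(rz)\Big(1-\sum_{n\ge1}\big(t[n-1]_t+s[n]_t\big)z^nh_n\Big)^{-1},
\end{equation}
where $[n]_t:=1+t+\dots+t^{n-1}$. Lin \cite{lin} later gave a second proof.

For $N=2$, Liao and Zhu \cite{lz} refined Hyatt's functions by the length of an associated affine permutation. They expressed the refinement through the Theta operators of \cite{div}, which proves that it is symmetric, and they conjectured that it is Schur positive. For $N=1$ the same grading records the dimensions of positroid cells \cite{kls}, which were enumerated by Williams \cite{wi}.

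In this paper we add this grading to Hyatt's theorem for every $N$. We use a statistic $\dim(\pi)$, which is a signed count of inversions and differs from minus the affine length by a normalization (Definition \ref{defdim} and \eqref{length}). The formula involves Jing's vertex operators $\HH_n$ \cite{ji,ga}, defined on symmetric functions by
\[
\sum_{n\in\mathbb Z}z^n\,\HH_nf:=H(z)\cdot f\big|_{p_k\mapsto p_k-(1-q^k)z^{-k}},
\]
where $p_k$ is the $k$th power sum. The operator $\HH_n$ raises degree by $n$, and at $q=1$ it is multiplication by $h_n$. We let the color variables $q$-commute, that is $s_{m'}s_m=qs_ms_{m'}$ for $m<m'$. With $\sss^{\vec\beta}:=s_1^{\beta_1}\cdots s_{N-1}^{\beta_{N-1}}$, this convention only serves to give
\begin{equation}\label{qcomm}
s^b=\sum_{|\vec\beta|=b}\qb{b}{\vec\beta}_q\sss^{\vec\beta},
\end{equation}
where the brackets denote a $q$-multinomial coefficient.

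\begin{thm}\label{main}
For every $N\ge1$, the series
\[
\Phi:=\sum_{n\ge0}\ \sum_{\pi\in C_N\wr S_n}F_{\DEX(\pi),n}\,q^{\dim(\pi)}t^{\exc(\pi)}r^{\fix_0(\pi)}\sss^{\vec\col(\pi)}z^n
\]
satisfies
\begin{equation}\label{mainA}
\Phi=H(rz)\Big(1-\sum_{n\ge1}q^{n-1}\big(t[n-1]_t+s[n]_t\big)z^n\HH_n\Big)^{-1}(1).
\end{equation}
Moreover, as a power series in $s$ and $t$,
\begin{equation}\label{mainB}
\Phi=H(rz)\sum_{i\ge0}c_i\,\frac{H(qz)H(q^2z)\cdots H(q^iz)}{H(tz)H(tq^{-1}z)\cdots H(tq^{-i}z)},
\end{equation}
where
\[
c_i:=\frac{q^{i+1}-tq^{-i}}{s+q^{i+1}}\prod_{h=0}^{i-1}\frac{s+tq^{-h}}{s+q^{h+1}}.
\]
\end{thm}

Setting $q=1$ in \eqref{mainA} gives \eqref{hyatt2}, and hence \eqref{hyatt}. The proof, which occupies Sections 3 and 4, uses neither Hyatt's theorem nor the results of \cite{lz}. The variables $r_1,\dots,r_{N-1}$ cannot be kept alongside $q$ without losing symmetry; see Remark \ref{sharp}.

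For a partition $\lambda$, let $Q'_\lambda$ be the Hall--Littlewood function whose Schur coefficients are the Kostka--Foulkes polynomials $K_{\mu\lambda}(q)$. These lie in $\mathbb N[q]$ by the theorem of Lascoux and Sch\"utzenberger \cite[III.6]{mac}. In Section 5 we expand $\Phi/H(rz)$ in the $Q'_\lambda$ with explicit nonnegative coefficients. This leads to the next two results.

\begin{cor}\label{unimodal}
Fix $n,k,e$ and $\vec\beta$. Let $Q_j$ be the sum of $F_{\DEX(\pi),n}$ over all $\pi\in C_N\wr S_n$ with
\[
\exc(\pi)=j,\quad\fix_0(\pi)=k,\quad\vec\col(\pi)=\vec\beta,\quad\dim(\pi)=e,
\]
and put $M:=n-k-|\vec\beta|$. Then $Q_j$ is symmetric and Schur positive, $Q_j=Q_{M-j}$, and $Q_j-Q_{j-1}$ is Schur positive for $j\le M/2$.
\end{cor}

Write $\Theta(k,l,m)$ for $\Theta_{e_k}\Theta_{e_l}\widetilde H_{(m)}$ with the second Macdonald parameter set to zero, where $\widetilde H_{(m)}$ is a modified Macdonald polynomial. Let $\omega$ be the usual involution on symmetric functions.

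\begin{cor}\label{theta}
For $k,l\ge0$ and $m\ge1$, the function $\omega\Theta(k,l,m)$ is an $\mathbb N[q]$-linear combination of the $Q'_\lambda$. In particular $\Theta(k,l,m)$ is Schur positive, and \cite[Conjecture 1.9]{lz} is true.
\end{cor}

The coefficients are given in \eqref{thetaHL}. For $k=0$ they reduce to those found by Haglund, Rhoades and Shimozono \cite{hrs} for the Delta conjecture. Algebras that connect the uncolored Eulerian functions with positroids and Theta operators are studied by Zhu \cite{zh}, and we do not claim priority for Schur positivity when $N=1$.

Principal specialization gives a joint distribution of colored permutation statistics. Put $(a;u)_n:=(1-a)(1-au)\cdots(1-au^{n-1})$.

\begin{thm}\label{dist}
We have
\begin{multline*}
\sum_{n\ge0}\ \sum_{\pi\in C_N\wr S_n}\frac{z^n}{(p;u)_{n+1}}\,
p^{\des^*(\pi)}u^{\maj(\pi)-\exc(\pi)}q^{\dim(\pi)}t^{\exc(\pi)}r^{\fix_0(\pi)}\sss^{\vec\col(\pi)}\\
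=\sum_{l\ge0}\frac{p^l}{(rz;u)_{l+1}}\sum_{i\ge0}c_i\,
\frac{\prod_{h=0}^i(tq^{-h}z;u)_l}{\prod_{h=1}^i(q^hz;u)_l}.
\end{multline*}
\end{thm}

At $q=1$ this is \cite[Theorem 1.5]{hy} with $r_1=\dots=r_{N-1}=1$. We derive it from Theorem \ref{main} at the end of Section 2.

\section{Colored permutations and their dimension}

An element of $C_N\wr S_n$ is a word $\pi=\sigma(1)^{\epsilon_1}\cdots\sigma(n)^{\epsilon_n}$ with $\sigma\in S_n$ and colors $\epsilon_i\in\{0,\dots,N-1\}$. Letters are ordered first by decreasing color and then by increasing value. Descents and $\maj$ refer to this order, and $\des^*$ is the number of descents, increased by one if $\epsilon_1>0$. An excedance is a position $i$ with $\epsilon_i=0$ and $\sigma(i)>i$. We let $\fix_0(\pi)$ count the $i$ with $\pi_i=i^0$, and we let $\vec\col(\pi)$ list the numbers of letters of colors $1,\dots,N-1$.

The \emph{level} of position $i$ is $d_i:=N$ if $i$ is an excedance, and $d_i:=\epsilon_i$ otherwise. It is convenient to allow fixed points of level $N$ as well.

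\begin{defn}\label{defdim}
A \emph{decorated permutation} is a pair $(\sigma,d)$ with $\sigma\in S_n$ and $d\in\{0,\dots,N\}^n$, such that $\sigma(i)\le i$ when $d_i=0$ and $\sigma(i)\ge i$ when $d_i=N$. Let $n_m$ be the number of positions of level $m$, and let $b:=n_1+\dots+n_{N-1}$. Set $\exc:=n_N$, $\vec\col:=(n_1,\dots,n_{N-1})$, and
\begin{align*}
\DEX&:=\{i: d_i<d_{i+1},\text{ or }d_i=d_{i+1}\text{ and }\sigma(i)>\sigma(i+1)\},\\
\dim&:=\binom b2+\#\{i<j:\sigma(i)>\sigma(j),\ d_i>d_j\}\\
&\hspace{1.6cm}-\#\{i<j:\sigma(i)>\sigma(j),\ d_i\le d_j\}.
\end{align*}
\end{defn}

Colored permutations are the decorated permutations with no fixed point of level $N$, and for them $\DEX$ is the set defined in \cite{hy}. For example, $\pi=3^01^14^12^0\in C_2\wr S_4$ has $d=(2,1,1,0)$, $\DEX(\pi)=\emptyset$ and $\dim(\pi)=4$.

Let $f_\pi$ be the affine permutation with window $f_\pi(i):=\sigma(i)-nd_i$. Its length is $\len(f_\pi)=\sum_{i<j}|\lfloor(f_\pi(j)-f_\pi(i))/n\rfloor|$. The floor equals $d_i-d_j-1$ if $\sigma(i)>\sigma(j)$, and $d_i-d_j$ otherwise. Hence
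\begin{equation}\label{length}
\dim(\pi)=\binom b2+\sum_{i<j}|d_i-d_j|-\len(f_\pi).
\end{equation}
For $N=1$ this is the dimension of a positroid cell \cite{kls}, which explains the name. For $N=2$ the statistic of \cite{lz} is $\al(\pi)=\len(f_\pi)-n_0n_2$, so
\begin{equation}\label{al}
\dim(\pi)=\binom n2-\binom{n_0}2-\binom{n_2}2-\al(\pi).
\end{equation}

Recall that $F_{T,n}$ is the sum of $x_{i_1}\cdots x_{i_n}$ over $i_1\ge\dots\ge i_n\geq 1$ with $i_j>i_{j+1}$ for $j\in T$. It suffices to prove our identities in finitely many variables $x_1,\dots,x_K$, and we write $\xi_v:=x_{K+1-v}$. A \emph{blocking} of $(\sigma,d)$ is a division of $\{1,\dots,n\}$ into consecutive, possibly empty, intervals $B_1,\dots,B_K$ such that, inside each $B_v$, the level weakly decreases and $\sigma$ increases on each level. Then $F_{\DEX,n}$ is the sum of $\prod_v\xi_v^{|B_v|}$ over all blockings.

Let $\widetilde D$ be the sum of $F_{\DEX,n}\,q^{\dim}t^{\exc}\sss^{\vec\col}$ over all decorated permutations. Let $D$ be the part coming from those with no fixed point of level $0$ or $N$. The variable $z$ only records degree, so we set $z=1$ except in the proof of Theorem \ref{dist}.

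\begin{lemma}\label{fixed}
Deleting a fixed point of level $0$ or $N$ and standardizing does not change $\dim$. Moreover $\Phi=H(r)D$ and $\widetilde D=H(1)H(t)D$.
\end{lemma}

\begin{proof}
If $\sigma(i)=i$, there are equally many inversions $(j,i)$ with $j<i$ and $(i,j)$ with $j>i$. In the first kind $\sigma(j)>j$, so $d_j>0$. In the second kind $\sigma(j)<j$, so $d_j<N$. Thus if $d_i\in\{0,N\}$, the two kinds have opposite signs in $\dim$ and cancel.

Now consider a blocking. If $i$ is a fixed point of level $0$ and $i+1$ is in the same block, then $d_{i+1}=0$ and $i<\sigma(i+1)\le i+1$. So the fixed points of level $0$ form a final segment of each block. Likewise those of level $N$ form an initial segment. Conversely, any number of such fixed points can be inserted at these ends of each block. The two kinds therefore contribute independent factors $H(r)$ and $H(t)$.
\end{proof}

\begin{remark}\label{sharp}
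Take $N=2$ and $n=4$, and give every letter color $1$. The derangements with $\dim=3$ are $2341$, $2413$, $3142$ and $4123$. They contribute $F_{\{3\},4}+F_{\{2\},4}+F_{\{1,3\},4}+F_{\{1\},4}$, which is not symmetric. So no identity of symmetric functions can record both $\dim$ and the fixed points of positive color.
\end{remark}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $\ps_l$ set $x_i=u^{i-1}$ for $i\le l$ and $x_i=0$ for $i>l$. For $n\ge1$, \cite[Lemma 5.2]{gr} states that
\[
\sum_{l\ge0}\ps_l(F_{T,n})p^l=\frac{p^{|T|+1}u^{\sum_{i\in T}i}}{(p;u)_{n+1}}.
\]
By \cite[Lemma 2.2]{hy}, the elements of $\DEX(\pi)$ have sum $\maj(\pi)-\exc(\pi)$, and their number is $\des^*(\pi)$ if $\pi_1=1^0$ and $\des^*(\pi)-1$ otherwise. So the coefficient of $p^l$ on the left of the theorem is obtained from $\Phi$ by applying $\ps_{l+1}$ to the terms with $\pi_1=1^0$ and $\ps_l$ to the others.

If $\pi_1=1^0$, the block belonging to $x_{l+1}$ consists of fixed points of level $0$. Deleting it leaves an arbitrary colored permutation with an arbitrary blocking in $x_1,\dots,x_l$. By Lemma \ref{fixed}, the coefficient of $p^l$ is thus $\ps_l(\Phi)/(1-rzu^l)$. Now use \eqref{mainB} and $\ps_lH(z)=1/(z;u)_l$.
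\end{proof}

\section{Colored words and skeletons}

In this section we encode blockings by words, reduce to two colors, and determine the effect on $\widetilde D$ of adding one variable. The strategy of removing all copies of an extreme letter is also used in \cite{inv} for Smirnov words.

Put $\bar q:=q^{-1}$. By MacMahon's formula, the rearrangements of a word, counted by inversions or by strictly increasing pairs, are enumerated by a $q$-multinomial coefficient. Cutting a word of content $\gamma$ into pieces of lengths $\rho_1,\rho_2,\dots$ and counting increasing pairs gives
\begin{equation}\label{cut}
\sum_E\bar q^{\,\sum_{a<a',\,v<v'}E_{av}E_{a'v'}}\prod_a\qb{\rho_a}{E_{a1},E_{a2},\dots}_{\bar q}=\qb{|\gamma|}{\gamma}_{\bar q},
\end{equation}
where $E$ runs over the nonnegative integer matrices with row sums $\rho$ and column sums $\gamma$.

\begin{defn}
Fix consecutive intervals $B_1,\dots,B_K$ of sizes $\alpha=(\alpha_1,\dots,\alpha_K)$. An \emph{$\alpha$-word} is a word $w$ in the lexicographically ordered letters $(m,v)$, where $0\le m\le N$ and $1\le v\le K$, such that

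1. exactly $\alpha_v$ letters have second coordinate $v$;

2. a letter $(0,v)$ occurs only at places in $B_1\cup\dots\cup B_v$;

3. a letter $(N,v)$ occurs only at places in $B_v\cup\dots\cup B_K$.

\noindent We call $m$ the level of $(m,v)$. Let $c(w)$ be the number of pairs of letters $(m,v),(m',v')$ of $w$, in either order, with $m<m'$ and $v<v'$.
\end{defn}

Given $(\sigma,d)$ with blocking $B_1,\dots,B_K$, put $w_{\sigma(i)}:=(d_i,v)$ for $i\in B_v$. For instance, $3^01^14^12^0$ with $\alpha=(2,2)$ gives $w=(1,1)(0,2)(2,1)(1,2)$.

\begin{lemma}\label{words}
This is a bijection from the decorated permutations admitting the given blocking to the $\alpha$-words, and
\begin{equation}\label{dimword}
\dim=\binom b2+\sum_{m<m'}n_mn_{m'}-\inv(w)-c(w).
\end{equation}
\end{lemma}

\begin{proof}
Inside a block, the pairs $(d_i,\sigma(i))$ appear in a prescribed order. So, ignoring the restrictions on levels $0$ and $N$, we have a bijection onto the words satisfying rule 1. The positions of level $0$ in $B_v$ form a final segment on which $\sigma$ increases. They all satisfy $\sigma(i)\le i$ exactly when all their values are at most $\max B_v$, which is rule 2. Rule 3 is obtained in the same way.

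Let $i<j$, and put $I=1$ if $\sigma(i)>\sigma(j)$ and $I=0$ otherwise. The two corresponding letters contribute $1-I$ to $\inv(w)+c(w)$ if $d_i>d_j$. They contribute $I$ if $d_i=d_j$. They contribute $1+I$ if $d_i<d_j$, because $i$ and $j$ then lie in different blocks. Summing over all pairs gives \eqref{dimword}.
\end{proof}

\begin{lemma}\label{two}
The series $\widetilde D$ for $N$ colors is obtained from the series for two colors by substituting $s_1+\dots+s_{N-1}$ for the color variable.
\end{lemma}

\begin{proof}
Fix $\alpha$, the color vector $\vec\beta$, and the letters of levels $0$ and $N$ together with their places. This fixes the number $e_v$ of remaining letters with second coordinate $v$. It also fixes the total contribution to $\inv+c$ of the pairs containing a letter of level $0$ or $N$, and this contribution is the same as for two colors.

Suppose that $(m,v)$ occurs $E_{vm}$ times, for $0<m<N$. The arrangements of these letters have inversion enumerator
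\[
\qb{b}{e_1,\dots,e_K}_{\bar q}\prod_v\qb{e_v}{E_{v1},\dots,E_{v,N-1}}_{\bar q}.
\]
The first factor is the enumerator for two colors. By \eqref{cut}, including their contribution to $c$ and summing over $E$ turns the remaining product into $\qb b{\vec\beta}_{\bar q}$. Compared with two colors, \eqref{dimword} has the extra term $\sum_{m<m'}\beta_m\beta_{m'}$, which converts this into $\qb b{\vec\beta}_q$. Now apply \eqref{qcomm}.
\end{proof}

From now on we may assume that $N=2$, so that $s$ is an ordinary variable. Define operators on functions of $s$ by
\begin{gather*}
\partial G(s):=\frac{G(s)-G(qs)}{(1-q)s},\\
R_aG:=\prod_{h=0}^{a-1}(t+q^hs)\cdot\frac{\partial^a}{[a]_q!}\Big(G\prod_{h=1}^a(s+q^h)\Big),\qquad
T(\xi):=\sum_{a\ge0}\frac{\xi^a}{(\xi;q)_{a+1}}R_a.
\end{gather*}

\begin{thm}\label{transfer}
We have $\widetilde D(x_1,\dots,x_K)=T(\xi_1)\cdots T(\xi_K)(1)$.
\end{thm}

\begin{proof}
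We use induction on $K$, the case $K=0$ being trivial. The \emph{skeleton} $\kappa$ of an $\alpha$-word is obtained by replacing each letter of level $1$ by a symbol $*$, ordered between levels $0$ and $2$. Together with $\alpha$, it determines the number $e_v$ of letters $(1,v)$, and hence the value of $c$, which we denote by $c(\kappa)$. The sum of $\bar q^{\,\inv+c}$ over the words with skeleton $\kappa$ is
\[
\wt(\kappa):=\bar q^{\,\inv(\kappa)+c(\kappa)}\qb{n_1}{e}_{\bar q}.
\]

Call the letters $(1,1)<\dots<(1,K)<(2,1)$ \emph{free}. They form an interval of the alphabet and may occur at any place. Given an $\alpha$-word $w$, replace all its free letters by $*$, and cut the result into a \emph{head} of length $\alpha_1$ and a \emph{tail} $\kappa$. The letter $(0,1)$ occurs only in the head, and the letters $(2,v)$ with $v\ge2$ occur only in the tail. Hence $\kappa$ is a skeleton for $(\alpha_2,\dots,\alpha_K)$.

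Fix $\kappa$. Let $n_0',n_1',n_2'$ and $e'_v$ be its parameters, and let $o_v$ be its number of letters $(0,v)$. Here and below $v,v'\ge2$. The words $w$ with tail $\kappa$ are obtained, once each, by making the following choices.

1. Choose the numbers $i,k,j$ of letters $(0,1),(1,1),(2,1)$, with sum $\alpha_1$. Put $a:=k+j$.

2. Choose the number $g_v\le e'_v$ of letters $(0,v)$ in the head, with $l:=\sum_v g_v\le a$.

3. Arrange the head, which consists of $i$ letters $(0,1)$, $g_v$ letters $(0,v)$ and $a-l$ stars.

4. Arrange the free subword, which consists of $k$ letters $(1,1)$, $e'_v-g_v$ letters $(1,v)$ and $j$ letters $(2,1)$. It fills the $a-l+n_1'$ starred places.

The resulting word has $n_0=n_0'+i+l$, $n_1=n_1'+k-l$ and $n_2=n_2'+j$. Separating the inversions between the head and the tail, we find
\[
\inv(w)=\inv(\text{head})+\inv(\text{free subword})+\inv(\kappa)+(a-l)n_0'+\sum_{v<v'}o_vg_{v'}.
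\]
The pairs involving a letter with second coordinate $1$ contribute $i(n_1'-l+n_2')+kn_2'$ to $c(w)$. The other letters of $w$ are those used to compute $c(\kappa)$, except that $g_v$ letters $(1,v)$ have become $(0,v)$. Therefore
\[
c(w)=c(\kappa)+i(n_1'-l+n_2')+kn_2'-\sum_{v<v'}o_vg_{v'}+\sum_{v<v'}g_v(e'_{v'}-g_{v'}).
\]
The terms involving $o_v$ cancel in $\inv(w)+c(w)$.

Choices 3 and 4 contribute, respectively,
\[
\qb{\alpha_1}{i,l,a-l}_{\bar q}\qb lg_{\bar q}\qquad\text{and}\qquad
\qb{n_1'-l+a}{k,j,n_1'-l}_{\bar q}\qb{n_1'-l}{e'-g}_{\bar q}.
\]
Sum over $g$, using \eqref{cut} for the matrix with rows $g$ and $e'-g$. For fixed $i,k,j,l$, the sum of $\bar q^{\,\inv(w)+c(w)}$ is then
\[
\wt(\kappa)\,\bar q^{\,A}\qb{\alpha_1}{i,l,a-l}_{\bar q}\qb{n_1'-l+a}{k,j,n_1'-l}_{\bar q},
\]
where $A:=(a-l)n_0'+i(n_1'-l+n_2')+kn_2'$.

For $N=2$, equation \eqref{dimword} reads $\dim=\binom n2-\binom{n_0}2-\binom{n_2}2-\inv-c$. In passing from $\kappa$ to $w$, the quantity $\binom n2-\binom{n_0}2-\binom{n_2}2$ increases by
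\[
A+an_1'+\binom{\alpha_1}2-\binom i2-\binom l2-\binom j2.
\]
The two multinomial coefficients have degrees $\binom{\alpha_1}2-\binom i2-\binom l2-\binom{a-l}2$ and $kj+a(n_1'-l)$. After we rewrite them in the variable $q$, the remaining exponent of $q$ is
\[
al+\binom{a-l}2-\binom j2-kj=\binom k2+\binom{l+1}2.
\]
Thus, summing also over $\alpha_1$, adding the first block replaces $s^{n_1'}$ by
\[
\sum_{a,i,k,l}q^{\binom k2+\binom{l+1}2}\qb{i+a}i_q\qb ak_q\qb al_q\qb{n_1'+a-l}a_q\,\xi_1^{i+a}t^{a-k}s^{n_1'+k-l}.
\]
This is $T(\xi_1)s^{n_1'}$. Indeed, $\partial^as^m/[a]_q!=\qb ma_qs^{m-a}$, and the $q$-binomial theorem gives
\begin{gather*}
\sum_i\qb{i+a}i_q\xi^i=\frac1{(\xi;q)_{a+1}},\qquad
\sum_kq^{\binom k2}\qb ak_qs^kt^{a-k}=\prod_{h=0}^{a-1}(t+q^hs),\\
\sum_lq^{\binom{l+1}2}\qb al_qs^{a-l}=\prod_{h=1}^a(s+q^h).\qedhere
\end{gather*}
\end{proof}

\section{Eigenfunctions and vertex operators}

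We now diagonalize $T(\xi)$, which gives \eqref{mainB}, and then deduce \eqref{mainA} from a telescoping sum. For $i\ge0$ let
\[
\psi_i(s):=\frac{\prod_{h=0}^{i-1}(t+q^hs)}{\prod_{h=1}^{i+1}(s+q^h)}.
\]

\begin{lemma}\label{eigen}
We have
\[
T(\xi)\psi_i=\frac{(tq^{-i}\xi;q)_i}{(\xi;q)_{i+1}}\,\psi_i.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Ra}
R_a\psi_i=\frac{(q^{-i};q)_a(q^{i+1}/t;q)_a}{(q;q)_a}\,t^a\,\psi_i.
\end{equation}
This is trivial for $a=0$. Put $G:=\psi_i\prod_{h=1}^a(s+q^h)$, a rational function of $s$ over $\mathbb Q(q,t)$. If $a>i$, then $G$ is a polynomial of degree $a-1$, and both sides of \eqref{Ra} vanish.

Let $1\le a\le i$. The function $\partial^aG$ is a linear combination of the functions $s^{-a}G(q^ks)$ for $0\le k\le a$, in which $k=0$ has coefficient $(1-q)^{-a}$. It is regular at $s=0$, since $\partial$ preserves power series. Each $G(q^ks)$ has only simple poles, all among $-q,\dots,-q^{i+1}$, and its numerator contains $\prod_{h=a}^{i-1}(t+q^hs)$. Hence $R_a\psi_i/\psi_i$ has no finite poles.

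At infinity, $G$ is a polynomial of degree $a-1$ plus $O(s^{-1})$, so $\partial^aG=O(s^{-a-1})$. Thus $R_a\psi_i/\psi_i$ is bounded there, and so it is constant. Only the term $k=0$ has a pole at $s=-q^{i+1}$, so the constant is the value at this point of
\[
\frac{\prod_{h=0}^{a-1}(t+q^hs)\prod_{h=1}^a(s+q^h)}{(q;q)_a\,s^a}.
\]
This proves \eqref{Ra}. The lemma now follows from the $q$-Chu--Vandermonde sum \cite[(1.5.2)]{gara},
\[
\sum_{a\geq 0}\frac{(q^{-i};q)_a(B;q)_a}{(q;q)_a(C;q)_a}\Big(\frac{Cq^i}B\Big)^a=\frac{(C/B;q)_i}{(C;q)_i},
\]
with $B=q^{i+1}/t$ and $C=q\xi$.
\end{proof}

For a series $g(y)=\sum_{n\ge1}g_ny^n$, write $\HH[g]:=\sum_n g_n\HH_n$. We will use
\[
g(y):=\frac{y(s+qty)}{(1-qy)(1-qty)},\qquad g^*(y):=\frac{y(s+qty)}{(1-y)(1-qty)}.
\]
The coefficient of $y^n$ in $g$ is $q^{n-1}(t[n-1]_t+s[n]_t)$.

\begin{proof}[Proof of Theorem \ref{main}]
We work over $\mathbb Q(q)[[s,t]]$. Put $\zeta_i:=q^{i+1}$, $\eta_i:=tq^{-i}$ and
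\[
\theta_i:=\prod_{h=0}^{i-1}\frac{s+\eta_h}{s+\zeta_h},\qquad
W_i:=\prod_{h=0}^{i-1}\frac{H(\zeta_h)}{H(\eta_h)},\qquad
\Omega_i:=\frac{W_i}{H(\eta_i)}.
\]
Then
\[
c_i=\theta_i\,\frac{\zeta_i-\eta_i}{s+\zeta_i}=\theta_i-\theta_{i+1}=q^{-\binom i2}(\zeta_i-\eta_i)\psi_i.
\]
Since $\theta_i$ has total order $i$ in $s$ and $t$, we get $\sum_ic_i=1$. Each $R_a$ is linear over $\mathbb Q(q)[[t]]$ and does not lower this order, so it may be applied to the sum term by term. Theorem \ref{transfer} and Lemma \ref{eigen} give
\[
\widetilde D=\sum_{i\ge0}c_i\,\frac{H(1)H(q)\cdots H(q^i)}{H(tq^{-1})\cdots H(tq^{-i})}.
\]
By Lemma \ref{fixed}, $D=\sum_ic_i\Omega_i$, which proves \eqref{mainB}.

The substitution $p_k\mapsto p_k-(1-q^k)y^k$ multiplies $H(a)$ by $(1-ay)/(1-qay)$. It therefore multiplies $\Omega_i$ by
\[
\rho(y):=\frac{(1-qy)(1-qty)}{(1-\zeta_iy)(1-\eta_iy)}.
\]
By the definition of $\HH_n$, the series $\HH[g]\Omega_i$ is $\Omega_i$ times the image of $g\rho$ under the linear map $y^n\mapsto h_n$. Since $\zeta_i\eta_i=qt$, partial fractions give
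\[
g\rho=1+\frac1{\zeta_i-\eta_i}\Big(\frac{s+\eta_i}{1-\zeta_iy}-\frac{s+\zeta_i}{1-\eta_iy}\Big).
\]
Hence
\begin{align*}
(1-\HH[g])(c_i\Omega_i)&=c_i\Omega_i\,\frac{(s+\zeta_i)H(\eta_i)-(s+\eta_i)H(\zeta_i)}{\zeta_i-\eta_i}\\
&=\theta_iW_i-\theta_{i+1}W_{i+1}.
\end{align*}
Summing over $i$ gives $(1-\HH[g])D=1$. As $\HH[g]$ raises degree, $1-\HH[g]$ is invertible, and \eqref{mainA} follows.
\end{proof}

The same substitution multiplies $H(1)\Omega_i$ by $\rho^*:=\rho\cdot(1-y)/(1-qy)$, and $g^*\rho^*=g\rho$. So the last computation, with every term multiplied by $H(1)$, also proves
\begin{equation}\label{companion}
(1-\HH[g^*])\big(H(1)D\big)=H(1).
\end{equation}

\section{Recurrence and Hall--Littlewood formulas}

Let $D_n$ be the part of $D$ of degree $n$. Formula \eqref{mainA} is equivalent to the recurrence
\[
D_0=1,\qquad D_n=\sum_{k=1}^nq^{k-1}\big(t[k-1]_t+s[k]_t\big)\HH_kD_{n-k}.
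\]
For example, $D_2=q(t+s+st)h_2+s^2(e_2+qh_2)$. Products of vertex operators in arbitrary order need not give Schur positive functions, so we must still collect terms.

Let $\lambda$ have $\ell=\ell(\lambda)$ parts, $\mu_i$ of which equal $i$. For $0\le b\le\ell$ define
\[
C_{\lambda,b}(t):=t^{\ell-b}\sum_{k}\qb{\ell-b}{k_2,k_3,\dots}_q\qb{b}{\mu_1,\mu_2-k_2,\mu_3-k_3,\dots}_qQ'_{\nu}(1,t).
\]
The sum is over $0\le k_i\le\mu_i$ ($i\geq 2$) with $k_2+k_3+\dots=\ell-b$. The partition $\nu$ is obtained from $\lambda$ by subtracting $2$ from $k_i$ of the parts equal to $i$, for each $i\geq 2$, and $1$ from every other part. Finally, $Q'_\nu(1,t)$ is the value of $Q'_\nu$ at $(1,t,0,0,\dots)$. Thus $C_{\lambda,b}\in\mathbb N[q,t]$.

\begin{thm}\label{HL}
We have
\[
D_n=\sum_{\lambda\vdash n}q^{n-\ell(\lambda)}\sum_{b=0}^{\ell(\lambda)}\qb{\ell(\lambda)}b_qs^b\,C_{\lambda,b}(t)\,Q'_\lambda.
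\]
\end{thm}

We first recall some standard facts. Define linear maps on polynomials in $y_1,\dots,y_\ell$, extended degree by degree to power series, by
\[
\Gamma(y^\alpha):=\HH_{\alpha_1}\cdots\HH_{\alpha_\ell}(1),\qquad
\mathcal S_\ell\phi:=\sum_{w\in S_\ell}w\Big(\phi\prod_{i<k}\frac{y_i-qy_k}{y_i-y_k}\Big).
\]
For a partition $\lambda$ we have $\Gamma(y^\lambda)=Q'_\lambda$ \cite{ji,ga}. The map $\mathcal S_\ell$ is linear over symmetric polynomials. By \cite[III.2]{mac}, if $\lambda$ has exactly $\ell$ parts and $P_\lambda$ is the usual Hall--Littlewood polynomial, then
\begin{equation}\label{symm}
\mathcal S_\ell(y^\lambda)=P_\lambda\prod_i[\mu_i]_q!,\qquad
\mathcal S_\ell(y_1\cdots y_j)=[j]_q!\,[\ell-j]_q!\,e_j.
\end{equation}

\begin{lemma}\label{gamma}
For $0\le j\le\ell'\le\ell$,
\[
\Gamma\Big(t^je_j(y_1,\dots,y_{\ell'})\prod_{i=1}^\ell\frac{y_i}{(1-y_i)(1-ty_i)}\Big)=\qb{\ell'}j_q\sum_{\ell(\lambda)=\ell}C_{\lambda,\ell-j}(t)\,Q'_\lambda.
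\]
\end{lemma}

\begin{proof}
Iterating the definition of $\HH_n$ shows that $\Gamma(\phi)$ is the constant term in $y$ of
\[
\phi\,\prod_iH(1/y_i)\prod_{i<k}\frac{1-y_i/y_k}{1-qy_i/y_k},
\]
expanded in powers of $q$. Averaging over $S_\ell$, it is also the constant term of
\[
\frac{\mathcal S_\ell\phi}{\ell!}\prod_iH(1/y_i)\prod_{i\ne k}\frac{1-y_i/y_k}{1-qy_i/y_k}.
\]
So $\Gamma(\phi)$ depends only on $\mathcal S_\ell\phi$. By \eqref{symm}, if $\mathcal S_\ell\phi=\sum_{\ell(\lambda)=\ell}a_\lambda P_\lambda$, then
\begin{equation}\label{readoff}
\Gamma(\phi)=\sum_{\ell(\lambda)=\ell}\frac{a_\lambda}{\prod_i[\mu_i]_q!}\,Q'_\lambda.
\end{equation}

Again by \eqref{symm}, $e_j(y_1,\dots,y_{\ell'})$ and $\qb{\ell'}j_qy_1\cdots y_j$ have the same image under $\mathcal S_{\ell'}$. They then have the same image under $\mathcal S_\ell$, since the product of the factors with $k>\ell'$ is invariant under $S_{\ell'}$. Let $\phi$ be the series in the lemma. The Cauchy identity $\sum_\nu P_\nu(y)Q'_\nu(x)=\prod_{i,k}(1-x_iy_k)^{-1}$ gives
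\[
\mathcal S_\ell\phi=t^j\qb{\ell'}j_q[j]_q!\,[\ell-j]_q!\sum_\nu Q'_\nu(1,t)\,e_\ell\,e_jP_\nu.
\]
In $\ell$ variables, multiplication by $e_\ell$ adds $1$ to each of the $\ell$ rows of the indexing partition. By the Pieri rule \cite[III.3, (3.2)]{mac}, the coefficient of $P_\lambda$ in $e_\ell e_jP_\nu$ is therefore $\prod_{i\ge2}\qb{\mu_i}{k_i}_q$ if $\nu$ and $k$ are related as in the definition of $C_{\lambda,\ell-j}$, and zero otherwise. Substituting in \eqref{readoff} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HL}]
By Theorem \ref{main}, $D=\sum_{\ell\geq 0}\Gamma(g(y_1)\cdots g(y_\ell))$. The product $g(y_1)\cdots g(y_\ell)$ is obtained from
\[
q^{-\ell}\sum_{j=0}^\ell s^{\ell-j}t^je_j(y_1,\dots,y_\ell)\prod_{i=1}^\ell\frac{y_i}{(1-y_i)(1-ty_i)}
\]
by replacing each $y_i$ with $qy_i$. This multiplies the part of degree $n$ by $q^n$. Apply Lemma \ref{gamma} with $\ell'=\ell$, and put $b=\ell-j$.
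\end{proof}

\begin{proof}[Proof of Corollary \ref{unimodal}]
By Lemma \ref{fixed}, $\sum_jQ_jt^j$ is the coefficient of $q^e\sss^{\vec\beta}$ in $h_kD_{n-k}$. Use Theorem \ref{HL} and \eqref{qcomm} with $b=|\vec\beta|$. A Schur function of shape $\tau$ evaluated at $(1,t)$ is $t^{\tau_2}+\dots+t^{\tau_1}$ if $\tau$ has at most two rows, and zero otherwise. In the definition of $C_{\lambda,b}$ we have $2(\ell-b)+|\nu|=|\lambda|-b=M$. Hence $C_{\lambda,b}$ is an $\mathbb N[q]$-combination of the polynomials $t^a+t^{a+1}+\dots+t^{M-a}$ with $a\le M/2$. Since $h_kQ'_\lambda$ is Schur positive, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{theta}]
We use the following result of Liao and Zhu \cite[Theorems 1.5 and 1.7]{lz}. Let $N=2$ and $n\ge1$, fix $n_0,n_1,n_2$, and put $\delta:=\binom n2-\binom{n_0}2-\binom{n_2+1}2$. Then the sum of $q^{\al(\pi)}F_{\DEX(\pi),n}$ over the colored permutations with these parameters is
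\[
q^\delta\,\omega\big(\Theta(n_2,n_0-1,n_1+1)+\Theta(n_2,n_0,n_1)\big)\Big|_{q\mapsto q^{-1}},
\]
where the first summand is zero if $n_0=0$ and the second is zero if $n_1=0$. The first summand accounts for the $\pi$ containing the letter $1^0$, and its Schur positivity is their Conjecture 1.9. Their convention for $F_{T,n}$ reverses the variables, which does not affect a symmetric sum.

By \eqref{al}, $\dim=\delta+n_2-\al$. So their formula says that
\[
H(1)D=1+(1+s)U,\qquad U:=\sum_{k,l\ge0,\ m\ge1}s^{m-1}(qt)^k\,\omega\Theta(k,l,m).
\]
Since $\HH_n(1)=h_n$, equation \eqref{companion} gives
\[
(1+s)(1-\HH[g^*])U=H(1)-1+\HH[g^*](1)=(1+s)\sum_{n\ge1}[n]_{qt}\,h_n.
\]
Cancelling $1+s$ and inverting, we obtain
\[
U=\sum_{\ell\ge1}\Gamma\Big(\prod_{i=1}^{\ell-1}(s+qty_i)\prod_{i=1}^\ell\frac{y_i}{(1-y_i)(1-qty_i)}\Big).
\]
Take the coefficient of $s^{m-1}$, rename $qt$ as $t$, and apply Lemma \ref{gamma} with $\ell'=\ell-1$ and $j=\ell-m$. In degree $n$ the result is
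\begin{equation}\label{thetaHL}
\sum_{k+l=n-m}t^k\,\omega\Theta(k,l,m)=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\ge m}}\qb{\ell(\lambda)-1}{m-1}_qC_{\lambda,m}(t)\,Q'_\lambda.
\end{equation}
All coefficients on the right lie in $\mathbb N[q,t]$.
\end{proof}

For example, \eqref{thetaHL} gives $\omega\Theta(1,1,2)=(1+q)(Q'_{31}+Q'_{22}+Q'_{211})$.

\section{Future work}

Our proof of Theorem \ref{HL} passes through the infinite sum \eqref{mainB}. A direct proof might identify a statistic on colored permutations that corresponds to the number of vertex operators applied in \eqref{mainA}.

Corollary \ref{unimodal} implies that the graded pieces are characters of $S_n\times\mathrm{SL}_2$, and it would be interesting to construct the modules naturally. The function $\Theta(k,l,m)$ is conjectured in \cite{div} to describe a component of the coinvariant ring with one set of commuting and two sets of anticommuting variables. We do not prove that conjecture, but \eqref{thetaHL} suggests looking for a filtration of this ring whose quotients have Hall--Littlewood characters.

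\begin{thebibliography}{99}

\bibitem{div} M. D'Adderio, A. Iraci, A. Vanden Wyngaerd, Theta operators, refined Delta conjectures, and coinvariants, Adv. Math. 376 (2021) 107447.

\bibitem{ga} A.M. Garsia, Orthogonality of Milne's polynomials and raising operators, Discrete Math. 99 (1992) 247--264.

\bibitem{gara} G. Gasper, M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, Cambridge, 2004.

\bibitem{gr} I.M. Gessel, C. Reutenauer, Counting permutations with given cycle structure and descent set, J. Combin. Theory Ser. A 64 (1993) 189--215.

\bibitem{hrs} J. Haglund, B. Rhoades, M. Shimozono, Hall--Littlewood expansions of Schur delta operators at $t=0$, S\'em. Lothar. Combin. 79 (2019) B79c.

\bibitem{hy} M. Hyatt, Eulerian quasisymmetric functions for the type B Coxeter group and other wreath product groups, Adv. in Appl. Math. 48 (2012) 465--505; arXiv:1007.0459.

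\bibitem{inv} A. Iraci, P. Nadeau, A. Vanden Wyngaerd, Smirnov words and the Delta conjectures, Adv. Math. 452 (2024) 109793.

\bibitem{ji} N. Jing, Vertex operators and Hall--Littlewood symmetric functions, Adv. Math. 87 (1991) 226--248.

\bibitem{kls} A. Knutson, T. Lam, D.E. Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013) 1710--1752.

\bibitem{lz} H.-C. Liao, H. Zhu, Bicolored Eulerian quasisymmetric functions, affine lengths, and Theta operators, arXiv:2610.19363.

\bibitem{lin} Z. Lin, On some colored Eulerian quasisymmetric functions, arXiv:1309.6368.

\bibitem{mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, Oxford, 1995.

\bibitem{sw} J. Shareshian, M.L. Wachs, Eulerian quasisymmetric functions, Adv. Math. 225 (2010) 2921--2966.

\bibitem{wi} L.K. Williams, Enumeration of totally positive Grassmann cells, Adv. Math. 190 (2005) 319--342.

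\bibitem{zh} H. Zhu, A family of algebras that connects positroids, the Theta conjecture, the Delta conjecture, and Eulerian quasisymmetric functions, arXiv:2610.21894.

\end{thebibliography}
\end{document}
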